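\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spark}{spark}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\def\va{\mathbf{a}} \def\vb{\mathbf{b}} \def\vc{\mathbf{c}} \def\vd{\mathbf{d}}
\def\ve{\mathbf{e}} \def\vf{\mathbf{f}} \def\vg{\mathbf{g}} \def\vh{\mathbf{h}}
\def\vp{\mathbf{p}} \def\vq{\mathbf{q}} \def\vu{\mathbf{u}} \def\vv{\mathbf{v}}
\def\vw{\mathbf{w}} \def\vx{\mathbf{x}} \def\vy{\mathbf{y}} \def\vz{\mathbf{z}}
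\def\vA{\mathbf{A}} \def\vB{\mathbf{B}} \def\vD{\mathbf{D}} \def\vE{\mathbf{E}}
\def\vH{\mathbf{H}} \def\vI{\mathbf{I}} \def\vU{\mathbf{U}} \def\one{\mathbf{1}}
\def\vzeta{\boldsymbol{\zeta}} \def\veta{\boldsymbol{\eta}}
\newcommand{\nD}[1]{\|#1\|_{\vD}}
\newcommand{\ls}{$\ell_1$-synthesis}
\newcommand{\nspD}{$\vD$-NSP}
\newcommand{\snspD}{$\vD$-SNSP}

\begin{document}

\title[Sharp spark thresholds for $\ell_1$-synthesis]{Sharp spark thresholds for the $\ell_1$-synthesis method in real and complex compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \ls\ method aims to recover a signal that is sparse in a dictionary, and not necessarily its coefficients. When can it do the first without the second? Is exact recovery always stable? A theorem of Chen, Wang and Wang states that for a full spark dictionary, uniform recovery of signals is equivalent to uniform recovery of coefficients. We replace full spark by the optimal hypothesis. For a sensing matrix of rank $r$ below the dimension and sparsity $s$, the equivalence holds when the spark is at least $r+2$ in the real case, and at least $2r-s+2$ in the complex case. Neither number can be lowered. In particular, the full spark theorem is false over $\C$ without a restriction on $r$. We also disprove the conjecture of the same authors that their dictionary null space property implies its strong form over $\C$. The implication holds for almost every sensing matrix. For the remaining matrices recovery is H\"older stable, but the exponent can be arbitrarily small.
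\end{abstract}
\maketitle

\section{Introduction}

Dictionary-based compressed sensing seeks a signal $\vz_0\in\F^d$, with $\F=\R$ or $\C$, from measurements $\vy=\vA\vz_0+\vw\in\F^m$, where $\|\vw\|_2\le\epsilon$. The prior information is that $\vz_0=\vD\vx_0$ for a known frame $\vD\in\F^{d\times n}$ and a sparse or nearly sparse $\vx_0$. The \ls\ method computes
\begin{equation}\label{P}
\hat\vx\in\arg\min\{\|\vx\|_1:\|\vA\vD\vx-\vy\|_2\le\epsilon\},\qquad \hat\vz=\vD\hat\vx.\tag{$\mathrm{P}_{\vD,\epsilon}$}
\end{equation}

A matrix has the \emph{null space property of order $s$} ($s$-NSP) if $\|\vv_T\|_1<\|\vv_{T^c}\|_1$ for every nonzero $\vv$ in its kernel and every $|T|\le s$. For $\epsilon=0$, all $s$-sparse coefficient vectors are recovered exactly when $\vA\vD$ has $s$-NSP. This forces $\vD$ itself to have $s$-NSP, which seems too much to ask if only $\vz_0$ is wanted.

Chen, Wang and Wang \cite{CWW} characterized the recovery of signals by a weaker condition, \nspD. They also introduced a strong form, \snspD, which gives an error bound linear in the noise. Both are recalled in Definition \ref{def}. Thus there are three conditions,
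\begin{enumerate}
\item[(a)] $\vA\vD$ has $s$-NSP,
\item[(b)] $\vA$ has $s$-\snspD,
\item[(c)] $\vA$ has $s$-\nspD,
\end{enumerate}
and always (a)$\Rightarrow$(b)$\Rightarrow$(c) \cite[Section 6]{CWW}. Their main theorem \cite[Theorem 7.2]{CWW}, stated for both fields, says that the three are equivalent when $\vD$ is full spark. Here $\ker\vA\neq\{0\}$ is understood, since (c) is otherwise vacuous. They also proved (b)$\Leftrightarrow$(c) for every real frame \cite[Theorem 5.5]{CWW}, and conjectured it for complex frames.

Work on uniform recovery has mostly concerned (a). Rauhut, Schnass and Vandergheynst \cite{RSV} obtained it for random $\vA$ when $\vD$ has the restricted isometry property. Casazza, Chen and Lynch \cite{CCL}, motivated by the real full spark theorem, assumed only NSP of $\vD$, and Abdalla and K\"ummerle \cite{AK} treated heavy-tailed measurements. M\"arz, Boyer, Kahn and Weiss \cite{MBKW} determined sampling rates for an individual real signal. They showed that signal and coefficient recovery agree when the signal has a unique representation of least $\ell_1$ norm, and they stressed that structured dictionaries often fail to be full spark.

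The complex $\ell_1$ norm is a group sparsity norm. For such norms and a fixed signal, Fadili, Nghia and Tran \cite{FNT} showed that a unique minimizer need not be sharp, but is still recovered with error $O(\sqrt\epsilon)$. Nghia, Pham and Vo \cite{NPV} showed that a linear rate may hold or fail at a non-sharp minimizer. These results do not decide the conjecture, because (c) is a hypothesis on all sparse signals at once. For a basis, for instance, (c) does imply (b). We know of no earlier work that weakens the full spark hypothesis or settles the conjecture.

\subsection{Overview and main results}
The first main result determines how much spark is needed. Let $\vA$ have rank $r<d$. Theorem \ref{thm_main} gives the following sufficient conditions.
\[
\begin{array}{c|c|c}
 & \F=\R & \F=\C\\ \hline
\text{(a)}\Leftrightarrow\text{(b)} & \spark(\vD)\ge r+2 & \spark(\vD)\ge r+2\\
\text{(a)}\Leftrightarrow\text{(c)} & \spark(\vD)\ge r+2 & \spark(\vD)\ge 2r-s+2
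\end{array}
\]
So the spark is to be compared with the number of measurements, which may be far smaller than the dimension. The real theorem of \cite{CWW} is the case $\spark(\vD)=d+1$. Below the threshold $r+2$ the conclusion weakens gradually: every two units of spark cost one order of NSP.

Section \ref{sec_sharp} shows that these bounds are optimal at every order. It also gives a converse for each individual frame: if the columns may be rescaled, a spark condition is necessary as well as sufficient. The complex statement of \cite[Theorem 7.2]{CWW} fails already for a $3\times4$ frame (Example \ref{exa}).

The second main result, in Section \ref{sec_sta}, settles the conjecture. Over $\C$, \nspD\ of arbitrarily high order does not imply \snspD\ even of order $2$. Nevertheless (b)$\Leftrightarrow$(c) for every $\vD$ and almost every $\vA$. Condition (c) always gives a H\"older error bound, but no exponent works for all $\vA$ and $\vD$. The longer constructions are collected in Section \ref{sec_proofs}.

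\subsection{Notations and setup}
A frame is a matrix $\vD\in\F^{d\times n}$ of rank $d$ with nonzero columns $\vd_j$. Its \emph{spark} is the least size of a linearly dependent set of columns ($\infty$ if there is none), and $\vD$ is \emph{full spark} if $\spark(\vD)>d$. A \emph{rescaling} of $\vD$ multiplies each column by a nonzero scalar, and so preserves the spark.

For an index set $T$, the vector $\vv_T$ agrees with $\vv$ on $T$ and vanishes elsewhere, $\one_T$ is the indicator vector, and $W_T=\spn_\F\{\vd_j:j\in T\}$. We write $\Sigma_s$ for the set of $s$-sparse vectors, $s\geq1$, and $\sigma_s(\vx)$ for the $\ell_1$ distance from $\vx$ to $\Sigma_s$. As in \cite{CRPW,MBKW}, we use the atomic norm
\[
\nD{\vz}=\min\{\|\vx\|_1:\vD\vx=\vz\},
\]
and call a minimizer a \emph{minimal representation} of $\vz$. The outputs $\hat\vz$ of \eqref{P} are exactly the minimizers of $\nD{\vz}$ subject to $\|\vA\vz-\vy\|_2\le\epsilon$. Statements in \cite{CWW} are quoted from its arXiv version.

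\section{The null space properties in the signal domain}

\begin{definition}[\cite{CWW}]\label{def}
The matrix $\vA$ has \emph{$s$-\nspD} if
\[
\|\vv_{T^c}\|_1-\nD{\vD\vv_T}>0\qquad\text{whenever }\vD\vv\in\ker\vA\setminus\{0\}\text{ and }|T|\le s.
\]
It has \emph{$s$-\snspD} if, for some $c>0$, the left side is at least $c\|\vD\vv\|_2$ for all such $\vv$ and $T$.
\end{definition}

These are the original definitions, since $\nD{\vD\vv_T}=\min_{\vu\in\ker\vD}\|\vv_T+\vu\|_1$. The strong property in \cite{CWW} also allows $\vD\vv=0$, where it holds with $\vu=-\vv$.

The next proposition collects the basic facts. Part (3) is a uniform version of the observation from \cite{MBKW} mentioned above. Part (4) is \cite[Theorem 5.5]{CWW}, for which we include a short proof by the standard argument for polyhedral norms.

\begin{proposition}\label{pro}
Let $\vD$ be any frame.
\begin{enumerate}
\item $\vA$ has $s$-\nspD\ if and only if $\nD{\vz+\vh}>\nD{\vz}$ for all $\vz\in\vD\Sigma_s$ and $\vh\in\ker\vA\setminus\{0\}$.
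\item $\vA$ has $s$-\snspD\ with constant $c$ if and only if $\nD{\vz+\vh}\ge\nD{\vz}+c\|\vh\|_2$ for all $\vz\in\vD\Sigma_s$ and $\vh\in\ker\vA$.
\item $\vA\vD$ has $s$-NSP if and only if $\vA$ has $s$-\nspD\ and $\vD$ has $s$-NSP.
\item If $\F=\R$, then $s$-\nspD\ implies $s$-\snspD.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\vh$. Given $\vv$ with $\vD\vv=\vh$ and $|T|\le s$, the signal $\vz=-\vD\vv_T$ satisfies
\[
\nD{\vz+\vh}-\nD{\vz}\le\|\vv_{T^c}\|_1-\nD{\vD\vv_T}.
\]
Conversely, given $\vz=\vD\vx_0$ with $\supp\vx_0\subset T$, take a minimal representation $\vx$ of $\vz+\vh$ and put $\vv=\vx-\vx_0$. Then $\vv_{T^c}=\vx_{T^c}$ and $\nD{\vz}\le\|\vx_T\|_1+\nD{\vD\vv_T}$, so the reverse inequality holds. This proves (1) and (2).

In (3) the forward direction is clear. If $\vD$ has $s$-NSP, then $\nD{\vD\vv_T}=\|\vv_T\|_1$. So $s$-\nspD\ gives the NSP inequality on $\ker\vA\vD\setminus\ker\vD$, and the NSP of $\vD$ gives it on $\ker\vD\setminus\{0\}$.

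For (4), write $\nD{\vz}=\max_{\vp\in P}\langle\vz,\vp\rangle$ with $P$ finite, and let $P(\vz)$ be the set of maximizers. For $\tau>0$,
\[
\nD{\vz+\tau\vh}-\nD{\vz}\ge\tau\max_{\vp\in P(\vz)}\langle\vh,\vp\rangle,
\]
with equality for small $\tau$. For $\vz\in\vD\Sigma_s$, part (1) shows that the maximum is positive on the unit sphere of $\ker\vA$. This sphere is compact and there are finitely many sets $P(\vz)$, so the maximum has a uniform positive lower bound. Now use (2).
\end{proof}

\section{Beyond the full spark case}

We begin with an example showing that the two fields behave differently.

\begin{example}\label{exa}
Let $\F=\C$, $\vw=\frac13(1,1,1)^T$ and $\vD=[\vI_3,\vw]$. The kernel of $\vD$ is spanned by $(1,1,1,-3)^T$. Hence $\vD$ is full spark, and no product $\vA\vD$ has $1$-NSP. Since $\|\vw\|_1=1$, we have $\nD{\cdot}=\|\cdot\|_1$.

Let $\ker\vA$ be spanned by $\vh=(1,\omega,\omega^2)^T$, where $\omega=e^{2\pi i/3}$, and let $\tau\in\C\setminus\{0\}$. If $\vz$ is a multiple of a coordinate vector, then $\|\vz+\tau\vh\|_1\ge\|\vz\|_1+|\tau|$. If $\vz=a\vw$, the entries of $\vz+\tau\vh$ sum to $a$. They are the vertices of an equilateral triangle, so they do not lie on a ray, and $\|\vz+\tau\vh\|_1>|a|=\|\vz\|_1$. Thus $\vA$ has $1$-\nspD.
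\end{example}

The step of \cite{CWW} that does not extend to $\C$ is in Lemma 7.4 there. It uses $|a+b|+|a-b|=2|a|$ for $|b|<|a|$, which requires $b/a$ to be real. The following theorem strengthens the real statement and corrects the complex one.

\begin{theorem}\label{thm_main}
Let $\vD$ be a frame for $\F^d$ and let $\vA$ have rank $r<d$.
\begin{enumerate}
\item If $\spark(\vD)\ge r+2$, then {\rm(a)} and {\rm(b)} are equivalent. For $\F=\R$ they are also equivalent to {\rm(c)}.
\item If $\F=\C$ and $\spark(\vD)\ge2r-s+2$, then {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.
\item Let $1\le t\le s$ and $\spark(\vD)\ge r+2-2(s-t)$. If {\rm(b)} holds, or if $\F=\R$ and {\rm(c)} holds, then $\vA\vD$ has $t$-NSP.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose a real frame fails $s$-NSP. By part (1), \ls\ needs at least $\spark(\vD)-1$ measurements to recover all of $\vD\Sigma_s$. By part (3), it needs at least $\min\{d,\spark(\vD)-1+2k\}$ to recover all of $\vD\Sigma_{s+k}$. These bounds apply whatever the spark is, whereas \cite[Theorem 7.2]{CWW} gives no information once a single set of $d$ columns is dependent.
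\end{remark}

The theorem follows from the next lemma, which has no spark hypothesis. The idea of adding two inequalities for opposite perturbations comes from \cite[Lemma 7.4]{CWW}. Here it is applied at a minimal representation, and it exhibits a subspace that $\vA$ cannot compress.

\begin{lemma}\label{lem}
Let $|T|\le t\le s$ and $\vz\in W_T$. Let $\vx$ be a minimal representation of $\vz$, with support $S$, and put $R=\spn_\R\{x_j\vd_j:j\in S\}$.
\begin{enumerate}
\item If $\vA$ has $s$-\snspD, it is injective on $W_{S\cup T\cup J}$ whenever $|J|\le2(s-t)$.
\item If $\vA$ has $s$-\nspD, it is injective on the real subspace $R+W_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The directional derivative
\[
\phi(\vg)=\lim_{\tau\downarrow0}\frac{\nD{\vz+\tau\vg}-\nD{\vz}}{\tau}
\]
is finite and subadditive, by convexity. Let $\vw=\vD\vv$ with $\supp\vv\subset S$. Then $\nD{\vz+\tau\vw}\le\|\vx+\tau\vv\|_1$ for real $\tau$, with equality at $\tau=0$, where the right side is differentiable. Hence
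\begin{equation}\label{eq_lin}
\phi(\vw)+\phi(-\vw)\le0\qquad(\vw\in W_S).
\end{equation}

Split $J=J_1\cup J_2$ with $|J_1|,|J_2|\le s-t$. Any $\vh\in\ker\vA\cap W_{S\cup T\cup J}$ can be written as $\vh=\vw+\vg_1-\vg_2$ with $\vw\in W_S$ and $\vg_l\in W_{T\cup J_l}$. The signals $\vz+\tau\vg_2$ and $\vz+\tau\vg_1$ lie in $\vD\Sigma_s$. Apply Proposition \ref{pro}(2) to them, with the kernel vectors $\tau\vh$ and $-\tau\vh$ respectively, and let $\tau\downarrow0$. This gives
\begin{align*}
\phi(\vg_2)+c\|\vh\|_2&\le\phi(\vg_1+\vw)\le\phi(\vg_1)+\phi(\vw),\\
\phi(\vg_1)+c\|\vh\|_2&\le\phi(\vg_2-\vw)\le\phi(\vg_2)+\phi(-\vw).
\end{align*}
Adding these and using \eqref{eq_lin}, we get $\vh=0$.

(2) Suppose $0\ne\vh=\vw-\vg\in\ker\vA$, where $\vg\in W_T$ and $\vw=\sum_{j\in S}\alpha_jx_j\vd_j$ with real $\alpha_j$. The signals $\vz\pm\tau\vg$ lie in $\vD\Sigma_s$. For small $\tau>0$, Proposition \ref{pro}(1) yields
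\begin{align*}
2\nD{\vz}&\le\nD{\vz+\tau\vg}+\nD{\vz-\tau\vg}<\nD{\vz+\tau\vw}+\nD{\vz-\tau\vw}\\
&\le\sum_{j\in S}\bigl(|1+\tau\alpha_j|+|1-\tau\alpha_j|\bigr)|x_j|=2\nD{\vz},
\end{align*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (1) follows from part (3) with $t=s$. To prove (2) and (3), suppose that (c) holds and that $\vA\vD$ fails $t$-NSP, where $t=s$ in part (2). By Proposition \ref{pro}(3), $\vD$ fails $t$-NSP. So there are $\vu\in\ker\vD\setminus\{0\}$ and $|T|\le t$ with $\|\vu_T\|_1\ge\|\vu_{T^c}\|_1$.

The signal $\vz=\vD\vu_T$ has a minimal representation $\vx\ne\vu_T$. Indeed, if $\vu_T$ is minimal, then so is $-\vu_{T^c}$. Let $S=\supp\vx$. The nonzero vector $\vx-\vu_T\in\ker\vD$ is supported in $S\cup T$, so $S\cup T$ contains a minimal dependent set. Therefore
\begin{equation}\label{eq_dim}
\dim W_{S\cup T}\ge\spark(\vD)-1.
\end{equation}

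In part (3), condition (b) holds by assumption or by Proposition \ref{pro}(4). Since the columns span $\F^d$, Lemma \ref{lem}(1) with a suitable $J$ gives
\[
r\ge\min\{d,\ \spark(\vD)-1+2(s-t)\}.
\]
As $r<d$, this contradicts the hypothesis on the spark.

For part (2), note that $\vA$ is injective on $\vD\Sigma_s$ by (c), and hence on the span of any $2s$ columns. Since $r<d$, this forces $r\ge2s$. Thus $n>s$ and $\spark(\vD)>s$. We may therefore take $|T|=s$ from the start, and then $\dim_\C W_T=s$. The image of $R$ in $W_{S\cup T}/W_T$ spans this quotient over $\C$, so its real dimension is at least $\dim_\C W_{S\cup T}-s$. By Lemma \ref{lem}(2) and \eqref{eq_dim},
\[
2r\ge\dim_\R(R+W_T)\ge2s+\dim_\C W_{S\cup T}-s\ge s+\spark(\vD)-1,
\]
again a contradiction.
\end{proof}

\section{Can the spark be any smaller?}\label{sec_sharp}

It cannot, in two senses. First, the spark does not see the lengths of the columns, and once these are allowed to vary our condition becomes necessary for every frame.

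\begin{theorem}\label{thm_conv}
Let $\vD$ be any frame for $\F^d$ and let $2\le r<d$.
\begin{enumerate}
\item Conditions {\rm(a)} and {\rm(b)} are equivalent for all rescalings of $\vD$, all $s$ and all $\vA$ of rank $r$ if and only if $\spark(\vD)\ge r+2$. For $\F=\R$ the same holds with {\rm(c)} in place of {\rm(b)}.
\item For $\F=\C$, conditions {\rm(a)} and {\rm(c)} are equivalent for all rescalings of $\vD$, all $s$ and all $\vA$ of rank $r$ if and only if $\spark(\vD)\ge2r+1$.
\end{enumerate}
\end{theorem}

The failures behind this theorem occur at $s=1$ and use columns of unequal length. The second result shows that each bound is optimal at every order, and that normalizing the columns does not help.

\begin{theorem}\label{thm_sharp}
\leavevmode
\begin{enumerate}
\item Let $1\le t\le s$ and $r\ge2s+3t-1$. Over either field there are a frame $\vD$ for $\F^{r+1}$ with $\spark(\vD)=r+1-2(s-t)$ and a matrix $\vA$ of rank $r$, such that $\vA$ has $s$-\snspD\ and $\vA\vD$ fails $t$-NSP. For $t\ge2$ the frame can be taken unit norm.
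\item There is an absolute constant $C_0$ with the following property. If $d\ge C_0s^2$ and $(d+s)/2\le r<d$, there are a full spark frame $\vD$ for $\C^d$ and a matrix $\vA$ of rank $r$ for which {\rm(c)} holds while {\rm(a)} and {\rm(b)} fail. For $s\ge2$ the frame can be taken unit norm.
\end{enumerate}
\end{theorem}

Taking $d=2r-s$ in part (2) gives spark $2r-s+1$, one below the bound in Theorem \ref{thm_main}(2). Moreover, for $d\ge C_0s^2$ and $r<d$, the equivalence of (a), (b) and (c) holds for all complex full spark frames and all $\vA$ of rank $r$ exactly when $2r<d+s$. Both theorems are proved in Section \ref{sec_proofs}. We have not determined the analogue of Theorem \ref{thm_main}(3) for $t<s$ when $\F=\C$ and only (c) is assumed.

\section{Stability guarantees in the complex case}\label{sec_sta}

Theorem \ref{thm_sharp}(2) disproves the conjectured implication (c)$\Rightarrow$(b) at every order. One might hope to save it by lowering the order in (b). The next example rules this out, with a real frame whose columns have equal length.

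\begin{example}\label{exa_order}
Let $s\geq 2$ and $k=4s+2$. Let $\vD$ be the frame for $\C\times\C^k$ with the $2k$ columns $(1,\pm\ve_j)$, where the $\ve_j$ are the coordinate vectors. Let $\vg\in\C^k$ have $2s+1$ entries equal to $1$ and $2s+1$ entries equal to $i$, and let $\ker\vA$ be spanned by $\vh=(0,\vg)$. We show that $\vA$ has $s$-\nspD\ but not $2$-\snspD.

The function $\psi(a,b)=\frac12(|a+b|+|a-b|)$ is a norm on $\C^2$ that is even in $b$. Writing $a_j$ for the sum of the coefficients of $(1,\ve_j)$ and $(1,-\ve_j)$, we find
\[
\nD{(a,\vb)}=\min\Bigl\{\sum_j\psi(a_j,b_j):\sum_ja_j=a\Bigr\}.
\]
Let $\vz=(a,\vb)\in\vD\Sigma_s$, so that $T=\supp\vb$ has at most $s$ elements. Let $\tau\ne0$, and let $(a_j)$ attain the minimum for $\vz+\tau\vh$. Match the indices $j\in T$ with distinct indices $j'\notin T$ such that $g_{j'}=g_j$. For each pair,
\[
\psi(a_j,b_j+\tau g_j)+\psi(a_{j'},\tau g_j)\ge\psi(a_j+a_{j'},b_j).
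\]
On the set $L$ of unmatched indices, $\vg$ still takes both values. So the numbers $a_j\pm\tau g_j$, $j\in L$, are not collinear, and
\[
\sum_{j\in L}\psi(a_j,\tau g_j)>\Bigl|\sum_{j\in L}a_j\Bigr|=\psi\Bigl(\sum_{j\in L}a_j,0\Bigr).
\]
Summing these inequalities gives $\nD{\vz+\tau\vh}>\nD{\vz}$.

On the other hand, $\vz=(1,0)\in\vD\Sigma_2$ has $\nD{\vz}=1$, and the choice $a_j=1/k$ gives $\nD{\vz+\tau\vh}\le\sqrt{1+k^2|\tau|^2}$. As $\tau\to0$, this violates the inequality in Proposition \ref{pro}(2) for every $c>0$.
\end{example}

Such sensing matrices are exceptional. The proof follows an idea of Liu, Jin and Gu \cite{LJG}, who identified robust recovery with the interior of exact recovery for nonconvex sparsity penalties.

\begin{theorem}\label{thm_generic}
Fix a frame $\vD$ for $\C^d$ and integers $m,s$. For Lebesgue almost every $\vA\in\C^{m\times d}$, conditions {\rm(b)} and {\rm(c)} are equivalent. If $m<d$ and $\spark(\vD)\ge m+2$, then all three conditions are equivalent for almost every $\vA$.
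\end{theorem}

\begin{proof}
The set $\mathcal N$ of matrices with $s$-\nspD\ is defined by a first order formula in the real and imaginary parts of the entries. It is therefore semialgebraic, and so is $\mathcal N\setminus\operatorname{int}\mathcal N$. A semialgebraic set with empty interior has measure zero \cite[Chapter 2]{BCR}. So it suffices to prove (b) for $\vA\in\operatorname{int}\mathcal N$.

Choose $0<\eta<1$ such that $\vA(\vI+\vE)^{-1}\in\mathcal N$ whenever $\|\vE\|_2\le\eta$. The kernel of this matrix is $(\vI+\vE)\ker\vA$. Hence for $\vz\in\vD\Sigma_s$ and $\vh\in\ker\vA\setminus\{0\}$,
\[
\nD{\vz+\vh+\ve}>\nD{\vz}\qquad\text{whenever }\|\ve\|_2\le\eta\|\vh\|_2.
\]
The inequality is false for $\ve=-(\vz+\vh)$, so $\|\vz+\vh\|_2>\eta\|\vh\|_2$. Take $\ve=-\lambda(\vz+\vh)$ with $\lambda=\eta\|\vh\|_2/\|\vz+\vh\|_2<1$. Then
\[
\nD{\vz+\vh}-\nD{\vz}>\lambda\nD{\vz+\vh}\ge\frac{\eta\|\vh\|_2}{\max_j\|\vd_j\|_2},
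\]
which is (b). The last assertion follows from Theorem \ref{thm_main}(1).
\end{proof}

Under (b), the error of \eqref{P} is at most a constant times $\sigma_s(\vx_0)+\epsilon$ \cite[Theorem 5.2]{CWW}. Under (c) alone we have the following substitute.

\begin{theorem}\label{thm_holder}
If $\vA$ has $s$-\nspD, there are $C>0$ and $\theta\in(0,1]$, depending only on $\vA$, $\vD$ and $s$, such that whenever $\vz_0=\vD\vx_0$ and $\|\vy-\vA\vz_0\|_2\le\epsilon$, every solution of \eqref{P} satisfies
\begin{equation}\label{eq_holder}
\|\hat\vz-\vz_0\|_2\le C\bigl(\sigma_s(\vx_0)+\epsilon\bigr)^\theta\|\vx_0\|_1^{1-\theta}.
\end{equation}
\end{theorem}

\begin{proof}
We use the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}: if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes wherever $f$ does, then $|g|\le C|f|^\theta$ for some $C>0$ and $\theta\in(0,1]$. On the set of $(\vz,\vz')\in\vD\Sigma_s\times\F^d$ with $\|\vz\|_2+\|\vz'\|_2=1$, take
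\[
f=\max\{\nD{\vz'}-\nD{\vz},0\}+\|\vA(\vz'-\vz)\|_2,\qquad g=\|\vz'-\vz\|_2.
\]
The hypothesis holds by Proposition \ref{pro}(1). By homogeneity, $g\le Cf^\theta(\|\vz\|_2+\|\vz'\|_2)^{1-\theta}$ on all of $\vD\Sigma_s\times\F^d$.

Let $T$ index the $s$ largest entries of $\vx_0$, and put $\vz=\vD(\vx_0)_T$, $\vz'=\hat\vz$ and $\sigma=\sigma_s(\vx_0)$. Since $\vz_0$ is feasible, $\nD{\hat\vz}\le\nD{\vz_0}\le\nD{\vz}+\sigma$. Thus, with $C'$ depending only on $\vA$ and $\vD$,
\[
f\le C'(\sigma+\epsilon),\qquad\|\vz\|_2+\|\hat\vz\|_2\le C'\|\vx_0\|_1,\qquad\|\vz-\vz_0\|_2\le C'\sigma.
\]
Together with $\sigma\le\sigma^\theta\|\vx_0\|_1^{1-\theta}$, these give \eqref{eq_holder}.
\end{proof}

The failure of (b) does not by itself exclude $\theta=1$, and the result of \cite{FNT} for a fixed signal might suggest at least $\theta=1/2$. In fact no exponent is valid in general.

\begin{theorem}\label{thm_noexp}
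For every $s\ge2$ and $\theta\in(0,1]$ there are a complex frame $\vD$ and a matrix $\vA$ with $s$-\nspD\ such that \eqref{eq_holder} fails for every $C$. It fails even when restricted to $\epsilon=0$, and also when restricted to $\vx_0\in\Sigma_s$.
\end{theorem}

So over $\C$, exact recovery of all $\vD$-sparse signals does not imply a linear error bound for \ls. The proof is in Section \ref{sec_noexp}.

\section{Some proofs}\label{sec_proofs}

\subsection{Proof of Theorem \ref{thm_conv}}
Sufficiency follows from Theorem \ref{thm_main}. For necessity, let $S\cup\{j_0\}$ be a smallest dependent set of columns, with $k=|S|=\spark(\vD)-1\ge1$. We treat two cases together: $k\le r$ in case (1), and $\F=\C$, $k\le2r-1$ in case (2). We rescale $\vD$ so that it fails $1$-NSP, and we construct $\vA$ of rank $r$ with $1$-\nspD, and with $1$-\snspD\ in case (1).

\smallskip
\emph{Step 1: a first rescaling.} Rescale so that $\vd_{j_0}=\sum_{j\in S}\vd_j$, and extend $\{\vd_j\}_{j\in S}$ to a basis. A nonzero polynomial cannot vanish on the whole positive orthant. Hence some $\F$-linear functional $p$ is positive on this basis and nonzero on every column. Divide each $\vd_l$ by $p(\vd_l)$. Now $p(\vd_l)=1$ for all $l$, and
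\[
\vd_{j_0}\in\Delta:=\operatorname{conv}\{\vd_j:j\in S\}.
\]
This relation violates $1$-NSP. The columns in $\Delta$ will not be changed again.

\smallskip
\emph{Step 2: the sensing matrix.} Put $R=\spn_\R\Delta$. We choose $\vA\vz=(p(\vz),\vB\vz)$, with $\vB\in\F^{(r-1)\times d}$, so that
\begin{enumerate}
\item[(i)] $\vA$ has rank $r$, takes unequal columns to unequal vectors, and is injective on $R$; in case (1) it is injective on $W_S$;
\item[(ii)] $\vA\vd_l\notin\vA\Delta$ whenever $\vd_l\notin\Delta$.
\end{enumerate}
Each requirement in (i) is a maximal rank condition, so it holds on a dense open set of $\vB$ as soon as it holds for one $\vB$. Only injectivity needs comment. There are $k-1$ vectors, independent over $\F$, whose real span is $R\cap\ker p$ and whose $\F$-span is $W_S\cap\ker p$. The matrix $\vB$ can send them to $\F$-independent vectors if $k-1\le r-1$, and to $\R$-independent vectors of $\C^{r-1}$ if $k-1\le2(r-1)$.

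For columns in $R$, (ii) follows from (i). For the other columns (ii) is an open condition on $\vB$, and it can be satisfied. Indeed, choose a real linear functional that vanishes on $R$ and on none of these columns, write it as $\re b$ with $b$ linear over $\F$, and use $b$ as the first row of $\vB$. Thus (i) and (ii) can be met together.

\smallskip
\emph{Step 3: a second rescaling.} Write $\vA\vd_j=(1,\va_j)$. By (i), the points $\va_j$, $j\in S$, are affinely independent over $\R$. So they lie on a Euclidean sphere, with center $\vc$ and radius $\rho\ge0$. For $\vy=(y_1,\vy')\in\F\times\F^{r-1}$, define the norms
\[
\nu_1(\vy)=\min_{\supp\vx\subset S}\bigl(\|\vx\|_1+2\|\vy-\vA\vD\vx\|_2\bigr),\qquad
\nu_2(\vy)=\Bigl(\frac{|y_1|^2+\|\vy'-y_1\vc\|_2^2}{1+\rho^2}\Bigr)^{1/2}.
\]
Since $|y_1|\le\|\vx\|_1+\|\vy-\vA\vD\vx\|_2$, we have $\nu_1(1,\vy')\ge1$, with equality exactly when $(1,\vy')\in\vA\Delta$. Hence for small $\eta>0$, the strictly convex norm $\nu=(1-\eta)\nu_1+\eta\nu_2$ satisfies $\nu(\vA\vd_j)=1$ for $j\in S$ and, by (ii), $\nu(\vA\vd_l)>1$ for $\vd_l\notin\Delta$.

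Divide each $\vd_l\notin\Delta$ by $\nu(\vA\vd_l)$. These columns now satisfy $\nu(\vA\vd_l)=1$ and $0<p(\vd_l)<1$. The images of all columns lie in the unit ball of $\nu$, and unequal columns have nonproportional images.

\smallskip
\emph{Step 4: recovery.} By Proposition \ref{pro} and homogeneity, it suffices to consider a signal $\vz$ that is a column. If $\vz\in\Delta$, let $F=\Delta$ and $q(\vy)=y_1$. Otherwise let $F=\{\vz\}$, and let $q$ be an $\F$-linear functional with $|q|\le\nu$ and $q(\vA\vz)=1$. By Step 3 and strict convexity, there is $\gamma>0$ such that
\[
q(\vA\vd_j)=1\quad(\vd_j\in F),\qquad|q(\vA\vd_j)|\le1-\gamma\quad(\vd_j\notin F).
\]
Let $\vh\in\ker\vA$, and let $\vx$ be a minimal representation of $\vz+\vh$. Then $\sum_jx_jq(\vA\vd_j)=1$, so
\begin{equation}\label{eq_cert}
\nD{\vz+\vh}\ge1+\gamma\sum_{j:\,\vd_j\notin F}|x_j|.
\end{equation}
In particular $\nD{\vz}=1$. If $\nD{\vz+\vh}=1$, then $\vx$ is a probability vector supported on the columns in $F$. Then $\vz+\vh\in F$, and $\vh=0$ because $\vA$ is injective on $F$. This proves $1$-\nspD.

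The sum in \eqref{eq_cert} is at least a fixed positive multiple of the distance from $\vh$ to $\spn_\F F$. In case (1) this span meets $\ker\vA$ only in $0$, so the distance is at least a fixed positive multiple of $\|\vh\|_2$. This proves $1$-\snspD.\qed

\subsection{Proof of Theorem \ref{thm_sharp}}
Partition $\{1,\dots,n\}$ into sets $P,Q,J$ with $|P|=t$ and $|Q|=k\geq2$. Let $\vD$ be a real $(n-1)\times n$ frame whose kernel is spanned by
\[
\vu=\tfrac1t\one_P+\tfrac1k\one_Q.
\]
Its spark is $t+k$. It fails $t$-NSP because $\|\vu_P\|_1=\|\vu_{P^c}\|_1$, and hence so does every $\vA\vD$.

For $t\ge2$ the frame can be taken unit norm. In mutually orthogonal subspaces of dimensions $1$, $t-1$, $k-1$ and $|J|$, choose a unit vector $\ve$, centered regular simplices of unit vectors $\{\vf_j\}_{j\in P}$ and $\{\vf_j\}_{j\in Q}$, and orthonormal vectors $\{\vd_j\}_{j\in J}$. Then put $\vd_j=(\vf_j+\ve)/\sqrt2$ on $P$ and $\vd_j=(\vf_j-\ve)/\sqrt2$ on $Q$.

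\smallskip
\textbf{Part (1).} Take $|J|=2(s-t)+1$ and $k=r+1-2s+t\ge4t$. Then $n=r+2$ and the spark is as stated. Let $\vg$ equal $0$ on $P$ and $1$ on $J$. On $Q$, give it $\lfloor k/2\rfloor$ entries $\frac12$, as many entries $-\frac12$, and one zero if $k$ is odd. Let $\ker\vA$ be spanned by $\vD\vg\ne0$, so that $\vA$ has rank $r$. By homogeneity it suffices to show that
\begin{equation}\label{eq_goal}
\|\vv_{T^c}\|_1-\nD{\vD\vv_T}\ge1\qquad\text{for }\vv=a\vu+\vg,\ a\in\F,\ |T|\le s.
\end{equation}
Put $\alpha=|T\cap Q|$, $\beta=|T\cap J|$ and $\gamma=|P\setminus T|$. Then $\|\vg_T\|_1\le\alpha/2+\beta$. Also $\alpha+\beta\le s-t+\gamma$, so
\[
\mu:=|J|-\alpha-2\beta\ge1+\alpha-2\gamma.
\]

Case 1: $\alpha\ge2\gamma$. Since $\vv_T-a\vu=\vg_T-a\vu_{T^c}$,
\[
\nD{\vD\vv_T}\le\alpha/2+\beta+|a|\,\|\vu_{T^c}\|_1.
\]
The entries of $\vg$ on $Q\setminus T$ have a sum of modulus at most $\alpha/2$, so
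\[
\|\vv_{T^c}\|_1\ge|a|\,\|\vu_{T^c}\|_1-\alpha/2+|J|-\beta.
\]
The left side of \eqref{eq_goal} is therefore at least $\mu\ge1$.

Case 2: $\alpha<2\gamma$. Summing the entries on $Q$ gives $\|\vv_Q\|_1\ge|a|$. Pairing the entries $a/k\pm\frac12$ gives $\|\vv_Q\|_1\ge\lfloor k/2\rfloor\ge2t$. A convex combination of these bounds is
\[
\|\vv_Q\|_1\ge(1-\gamma/t)|a|+2\gamma.
\]
We also have $\|\vv\|_1=|a|+\|\vv_Q\|_1+|J|$ and, since $\alpha/k\le\gamma/(2t)$,
\[
\|\vv_T\|_1\le\bigl(1-\gamma/(2t)\bigr)|a|+\alpha/2+\beta.
\]
So the left side of \eqref{eq_goal} is at least $\|\vv\|_1-2\|\vv_T\|_1\ge2\gamma+\mu\ge1$.

\smallskip
\textbf{Part (2).} Take $t=s$, $J=\emptyset$ and $k=d+1-s$, so that $\vD$ is full spark. We first find a subspace $G\subset\C^k$ of dimension $d-r$ that contains no nonzero real vector and satisfies
\begin{equation}\label{eq_G}
\sum_jg_j=0,\qquad\|\vg\|_\infty\le\frac{\|\vg\|_1}{8s}\qquad(\vg\in G).
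\end{equation}

By Kashin's theorem \cite{Kashin}, there is an absolute constant $K\ge1$ such that every $\R^k$ has a subspace of dimension $\lceil k/2\rceil$ on which $\|\vx\|_2\le K\|\vx\|_1/\sqrt k$. Choose $C_0$ so that $k\ge(16Ks)^2$. Since $d-r\le(k-1)/2$, this subspace contains a subspace $E\perp\one$ of dimension $d-r$. For the same reason there is a real linear injection $\vU$ from $E$ into $E^\perp\cap\one^\perp$. Extend $\vU$ complex linearly to $E+iE$.

Every $\vx\in E+iE$ satisfies $\|\vx\|_\infty\le\|\vx\|_1/(16s)$. To see this, multiply $\vx$ by a phase that makes its largest entry real, and apply Kashin's bound to the real part. Hence
\[
G=\{\vx+i\eta\vU\vx:\vx\in E+iE\}
\]
satisfies \eqref{eq_G} for small $\eta>0$. If $\vx+i\eta\vU\vx$ is real, then so are its orthogonal components $\vx$ and $i\eta\vU\vx$. Then $\vU\vx$ is both real and purely imaginary, and $\vx=0$. So $G$ is as required.

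Regard $G$ as a space of vectors supported on $Q$, and let $\ker\vA=\vD G$. Since $\vu\notin G$, the rank of $\vA$ is $r$. Any $\vv$ with $\vD\vv\in\ker\vA\setminus\{0\}$ has the form $a\vu+\vg$ with $0\ne\vg\in G$. Put $M=\|\vv_Q\|_1$. The entries of $\vv_Q$ sum to $a$, so $M\ge|a|$. Equality would force $\vg=0$ if $a=0$, and would make $\vg/a$ real otherwise. Hence $M>|a|$, and $\|\vg\|_1\le M+|a|\le2M$.

Now $\|\vv\|_1=|a|+M$. For $j\in P$ we have $|v_j|=|a|/s<\|\vv\|_1/(2s)$. For $j\in Q$, by \eqref{eq_G} and $k\ge4s$,
\[
|v_j|\le\frac{|a|}{k}+\frac{M}{4s}<\frac{M}{2s}\le\frac{\|\vv\|_1}{2s}.
\]
Thus $\|\vv_T\|_1<\|\vv_{T^c}\|_1$ for all $|T|\le s$, which gives (c). We saw that (a) fails, and then (b) fails by Theorem \ref{thm_main}(1).\qed

\subsection{Proof of Theorem \ref{thm_noexp}}\label{sec_noexp}
For $a,b\in\C$ let
\[
\mathcal E(a,b)=|a+b|+|a-b|-2|a|.
\]
This quantity is nonnegative, and it vanishes exactly when $b=\lambda a$ for some $\lambda\in[-1,1]$. We build a system of such conditions that has no nontrivial solution, but has approximate solutions of high order.

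\smallskip
\emph{The construction.} Fix an integer $k$ with $(k+1)\theta>1$. For $\vzeta\in\C^s$ and $\veta\in\C^k$, with the convention $\eta_{k+1}=0$, consider the pairs
\[
(\zeta_l,\ \eta_j)\quad(1\le l\le s,\ 1\le j\le k),\qquad
(\zeta_1+i\zeta_2,\ \eta_j+i\eta_{j+1})\quad(1\le j\le k).
\]
List each pair $s+1$ times, and assign two coordinates to each item of the list, so that $d=2k(s+1)^2$. Define linear maps $\vU:\C^s\to\C^d$ and $\vH:\C^k\to\C^d$ as follows. On the two coordinates of an item $(a,b)$, the vector $\vU\vzeta$ equals $(a,a)$ and $\vH\veta$ equals $(b,-b)$. Then
\begin{equation}\label{eq_exc}
\|\vU\vzeta+\vH\veta\|_1-\|\vU\vzeta\|_1=\sum_{\text{items }(a,b)}\mathcal E(a,b).
\end{equation}
Let $\vD=[\vI,\vU/d]$. Its columns have $\ell_1$ norm at most $1$, so $\nD{\cdot}=\|\cdot\|_1$. Let $\vA$ have orthonormal rows and kernel equal to the range of $\vH$.

\smallskip
\emph{The null space property.} Let $\vh=\vH\veta\ne0$ and $\vz\in\vD\Sigma_s$. Either $\vz=\vU\vzeta$, or $\vz=\vU\vzeta+\vx$ with $\vx$ being $s$-sparse and some $\zeta_l=0$.

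In the first case, suppose that \eqref{eq_exc} vanishes, and let $\eta_j$ be the last nonzero entry of $\veta$. Then $\zeta_1/\eta_j$, $\zeta_2/\eta_j$ and $(\zeta_1+i\zeta_2)/\eta_j$ are all real and nonzero, which is impossible.

In the second case, the items $(\zeta_l,\eta_j)$ contribute $2(s+1)\|\veta\|_1$ to \eqref{eq_exc}. Changing one coordinate of the signal changes $\|\vz+\vh\|_1-\|\vz\|_1$ by at most $2\|\vh\|_\infty\le2\|\veta\|_1$. Hence $\|\vz+\vh\|_1-\|\vz\|_1\ge2\|\veta\|_1>0$. So $\vA$ has $s$-\nspD.

\smallskip
\emph{A distant solution.} Let $0<\delta<1$ and $\tau=\delta^{k+1}$. Take
\[
\vz=\vU\vzeta,\quad\vzeta=(1,\delta,1,\dots,1),\qquad\vh=\vH\veta,\quad\eta_j=\delta^j.
\]
Every item $(a,b)$ then has $b/a\in(0,1]$, except for the copies of $(1+i\delta,\delta^k)$. Let $\ve$ equal $(i\tau,-i\tau)$ on each of these copies and vanish elsewhere, and put $\hat\vz=\vz+\vh+\ve$. Since $\delta^k+i\tau=\delta^k(1+i\delta)$, each entry of $\hat\vz$ is a nonnegative multiple of the corresponding entry of $\vz$.

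Let $p_j=z_j/|z_j|$. Then $\langle\hat\vz,\vp\rangle=\|\hat\vz\|_1$, and $\vp$ is orthogonal to $\ve$ and to $\ker\vA$. Write $\vp=\vA^*\vq$, where $\|\vq\|_2=\sqrt d$. For any $\epsilon\ge0$, we claim that $\hat\vz$ is a solution of \eqref{P} for the data
\[
\vy=\vA\hat\vz+\epsilon\vq/\sqrt d.
\]
(Data are built from a dual certificate in the same way in \cite{NPV}.) Indeed, $\hat\vz$ is feasible, and every feasible $\vz'$ satisfies
\[
\|\vz'\|_1\ge\re\langle\vA\vz',\vq\rangle\ge\re\langle\vy,\vq\rangle-\epsilon\sqrt d=\|\hat\vz\|_1.
\]

\smallskip
\emph{Failure of the bound.} First take $\epsilon=0$ and $\vx_0=(\ve,d\vzeta)$. Then $\vz_0=\vz+\ve$, $\vy=\vA\vz_0$ and $\sigma_s(\vx_0)\le2(s+1)\tau$, while $\|\hat\vz-\vz_0\|_2=\|\vh\|_2\ge\delta$.

Next take $\vx_0=(0,(1+\tau)d\vzeta)\in\Sigma_s$, so that $\vz_0=(1+\tau)\vz$. The vector $\vg=\vA(\hat\vz-\vz_0)=\vA(\ve-\tau\vz)$ satisfies $\|\vg\|_2\le C_1\tau$, with $C_1$ independent of $\delta$, and $\langle\vg,\vq\rangle=-\tau\|\vz\|_1\le-\tau$. For $\epsilon=\frac12C_1^2\sqrt d\,\tau$ we get
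\[
\|\vy-\vA\vz_0\|_2^2\le C_1^2\tau^2-2\epsilon\tau/\sqrt d+\epsilon^2=\epsilon^2.
\]
So $\vy$ is a measurement of $\vz_0$ with noise level $\epsilon$, while $\|\hat\vz-\vz_0\|_2\ge\delta-O(\tau)$.

In both cases $\|\vx_0\|_1$ stays bounded as $\delta\to0$. The left side of \eqref{eq_holder} is eventually at least $\delta/2$, and the right side is $O(\delta^{(k+1)\theta})=o(\delta)$.\qed

\end{document}
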